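\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def\ci#1{\ensuremath{{\mathcal {#1}}}}
\def\pv#1{\ensuremath{{\mathsf{#1}}}}
\def\Om#1#2{\ensuremath{\overline\Omega_{#1}{\pv{#2}}}}
\def\ZZ{\ensuremath{\mathbb{Z}}}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}

\begin{document}

\title[Presentations of Sch\"utzenberger groups: a short proof]
{A short proof of the presentation theorem for Sch\"utzenberger groups
  of primitive substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Almeida and Costa showed that the Sch\"utzenberger group of a
  non-periodic primitive substitution has a finite profinite
  presentation, which can be read off from the action of the
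  substitution on return words. Their argument relies on Moss\'e's
  recognizability theorem and on estimates for the number and the
  length of return words. In this paper, the theorem is proved in full
  generality without those results. They are replaced by the existence
  of a single synchronizing pair of words, which is obtained by counting
  the desubstitutions of a lexicographically least point of the
  subshift.
\end{abstract}

\maketitle

\section{Introduction}

Almeida~\cite{Almeida:2005} attached to each minimal subshift a regular
\ci J-class of a free profinite semigroup, and thereby a profinite
group, now called the Sch\"utzenberger group of the subshift. When the
subshift comes from a primitive substitution~$\varphi$, the group is
denoted~$G(\varphi)$. Settling a conjecture of Almeida, Almeida and
Costa~\cite[Theorem~6.2]{AC:2013} proved that, for
non-periodic~$\varphi$, this group has a presentation
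\begin{equation*}
  \langle X\mid\Phi^\omega(x)=x\ (x\in X)\rangle_{\pv G},
\end{equation*}
in which $X$ is a finite set of return words and $\Phi$ records how a
power of~$\varphi$ acts on them. They deduced that one can decide which
finite groups are continuous quotients of~$G(\varphi)$. The presentation
is also the starting point for Goulet-Ouellet's work on the freeness and
the pronilpotent quotients of these groups \cite{GO:2022a,GO:2022b}.

The difficulty lies in showing that $\varphi^\omega$ fixes a certain
maximal subgroup $H$ pointwise. In~\cite{AC:2013}, generators of~$H$ are
produced as limits of return words of longer and longer blocks, using a
bound on the number of such words~\cite{DHS:1999} and the growth of
their lengths~\cite{Durand:1998}. The generators are then desubstituted
by means of Moss\'e's recognizability theorem
\cite{Mosse:1992,Mosse:1996}. Almeida, Costa, and
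Goulet-Ouellet~\cite{ACG:2025} have extended this step to S-adic
subshifts, with recognizability as a hypothesis. Moss\'e's theorem has
itself received new proofs \cite{BSTY:2019,BPR:2023,BPRS:2023}, the
simpler of which go through the theory of elementary morphisms.

In this paper, we prove the presentation theorem
(Theorem~\ref{t:main}) without appealing to any recognizability theorem
and without constructing generators from long return words. It turns out
to be enough that each power of~$\varphi$ has \emph{one} pair of words
whose occurrences force a cut in every desubstitution. Were there no
such pair, every point of the subshift would have at least $2^n$
desubstitutions of depth~$n$, whereas a lexicographically least point has
no more of them than there are letters (Proposition~\ref{p:sync}). Given
such a pair, the words approximating an element of~$H$ are desubstituted
by cutting them in three (Lemma~\ref{l:three}). Besides standard facts
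on primitive substitutions and profinite semigroups, recalled below, we
use only the result of Almeida through which $G(\varphi)$ is defined.

Several ingredients have earlier sources. The statement of
Proposition~\ref{p:sync} is a weak form of Moss\'e's theorem. The use of
a lexicographic extremum in Lemma~\ref{l:least} is borrowed from the
proof of the critical factorization theorem by Crochemore and
Perrin~\cite{CP:1991}. Bounds on the number of disjoint factorizations
of a word over a finite set are classical
\cite[Chapter~8]{Lothaire:1983}, \cite{KM:2002}. The idea of confronting
such a bound with the factorizations that accumulate under repeated
desubstitution appears in the work of Donoso, Durand, Maass, and
Petite~\cite{DDMP:2021}, in the line of \cite{DM:2008,BSTY:2019}; this is
the closest antecedent of our counting argument. Lemmas~\ref{l:group}
and~\ref{l:injective} are known \cite{Almeida:2005,MSW:1998}, and the
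final comparison of kernels is essentially that of~\cite{AC:2013}; we
include their proofs. What is new is the direct route to
Theorem~\ref{t:fixed}, in which one point and one pair of words do all
the work.

Section~\ref{sec:prelim} fixes notation and lists the facts taken for
granted. Section~\ref{sec:sync}, which is purely combinatorial, produces
synchronizing pairs. They are applied to the group~$H$ in
Section~\ref{sec:group}. The presentation, together with its variant for
proper substitutions, is derived in Section~\ref{sec:presentation}.

For background, the reader may consult \cite{Fogg:2002} on substitutions
and \cite{Almeida:survey,RS:2009} on profinite semigroups.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Substitutions and return words}

Let $A$ be a finite alphabet and let $T$ be the shift on~$A^\ZZ$, given
by $(Ty)(t)=y(t+1)$. For $y\in A^\ZZ$, we write $y_{[s,t)}$ for the word
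$y(s)\cdots y(t-1)$. A \emph{substitution} is an endomorphism $\varphi$
of~$A^+$. It acts continuously on~$A^\ZZ$ by
$$\varphi(y)=\cdots\varphi(y(-1))\cdot\varphi(y(0))\varphi(y(1))\cdots,$$
where $\varphi(y(0))$ starts at position~$0$. It is \emph{primitive} if,
for every $c\in A$, the lengths $|\varphi^n(c)|$ tend to infinity and
$\varphi^n(c)$ contains all letters when $n$ is large.

Suppose that $\varphi$ is primitive. Let $L$ be the set of nonempty
factors of the words $\varphi^n(c)$, and let $\ci X=\ci X_\varphi$
consist of the points of~$A^\ZZ$ whose finite blocks all lie in~$L$.
Then \ci X is a minimal subshift, $\varphi(L)\subseteq L$, and
$\varphi(\ci X)\subseteq\ci X$. Moreover, $L$ is \emph{uniformly
  recurrent}: each of its words is a factor of all its sufficiently long
words. Replacing $\varphi$ by a power changes neither $L$ nor~\ci X. We
call $\varphi$ \emph{non-periodic} if \ci X is not a periodic orbit,
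which by minimality means that \ci X has no periodic points.

A \emph{connection} for~$\varphi$ is a word $ba\in L$, with $a,b\in A$,
such that, for some power $\tilde\varphi$ of~$\varphi$, the word
$\tilde\varphi(a)$ begins with~$a$ and $\tilde\varphi(b)$ ends with~$b$.
Any such $\tilde\varphi$ is a \emph{connective power}. Let
$X=X_\varphi(a,b)$ be the set of words $x$ that begin with~$a$, end
with~$b$, do not contain~$ba$, and satisfy $bxa\in L$. In the notation
of~\cite{AC:2013}, this is the set $b^{-1}(R(ba)b)$ of shifted return
words of~$ba$. It is finite by uniform recurrence. It is a code, because
in a product of elements of~$X$ the word $ba$ occurs exactly at the
junctions. Cutting in the middle of each occurrence of~$ba$, we see that
\begin{equation}
  \label{eq:return}
  w\in aA^*\cap A^*b\ \text{ and }\ bwa\in L
  \quad\Longrightarrow\quad w\in X^+.
\end{equation}
For $x\in X$, the word $b\tilde\varphi(x)a$ is a factor
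of~$\tilde\varphi(bxa)\in L$, so \eqref{eq:return} gives
$\tilde\varphi(X)\subseteq X^+$.

\subsection{Free profinite semigroups}

We denote by \Om AS and \Om AG the free profinite semigroup and the free
profinite group on~$A$. The former is a compact metric space in which
$A^+$ is a dense set of isolated points. A substitution and its
continuous extension to~\Om AS are denoted by the same symbol. We need
the following facts.

\begin{enumerate}[(F1)]
\item\label{f:regular} The clopen subsets of~\Om AS are the closures of
  the regular languages in~$A^+$, and disjoint regular languages have
  disjoint closures~\cite{Almeida:survey}.
\item\label{f:omega} The continuous endomorphisms of a finitely
  generated profinite semigroup form a profinite monoid, for which the
  evaluation $(f,u)\mapsto f(u)$ is continuous
  \cite{Hunter:1983,Almeida:survey}. In particular, $f^{n!}$ converges
  to an idempotent~$f^\omega$, and $(f^k)^\omega=f^\omega$ for $k\ge1$.
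\item\label{f:green} In a profinite semigroup, Green's classes are
  closed. If $s$ is a prefix (respectively, a suffix) of~$t$ and
  $s\mathrel{\ci J}t$, then $s\mathrel{\ci R}t$ (respectively,
  $s\mathrel{\ci L}t$). If $s\mathrel{\ci R}st\mathrel{\ci L}t$, then
  the \ci L-class of~$s$ meets the \ci R-class of~$t$ in a maximal
  subgroup. See~\cite{RS:2009}.
\item\label{f:J} For a primitive substitution~$\varphi$, the set
  $J(\varphi)=\overline L\setminus A^+$ is a regular \ci J-class
  of~\Om AS (\cite[Section~2]{Almeida:2005},
  \cite[Section~6]{AC:2009}).
\end{enumerate}

By definition, the \emph{Sch\"utzenberger group} $G(\varphi)$ is the
profinite group to which all maximal subgroups of~$J(\varphi)$ are
isomorphic.

Regard now $X$ as an alphabet. Let $i:\Om XS\to\Om AS$ and
$q:\Om XS\to\Om XG$ be the continuous homomorphisms that send each
$x\in X$ to itself. The image of~$i$ is~$\overline{X^+}$, and $q$ is
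onto. Sending each $x\in X$ to the factorization of~$\tilde\varphi(x)$
over~$X$ defines continuous endomorphisms $\tilde\varphi_X$ of~\Om XS
and $\tilde\varphi_{X,\pv G}$ of~\Om XG, which satisfy
\begin{equation}
  \label{eq:commute}
  i\circ\tilde\varphi_X=\tilde\varphi\circ i,
  \qquad
  q\circ\tilde\varphi_X=\tilde\varphi_{X,\pv G}\circ q.
\end{equation}
Finally, $\langle X\mid u_x=x\ (x\in X)\rangle_{\pv G}$ denotes the
quotient of~\Om XG by the closed normal subgroup generated by the
elements~$u_xx^{-1}$.

\section{Synchronizing pairs of primitive substitutions}
\label{sec:sync}

We start by finding a point in which no word covers the origin in two
different ways. This is the only step that uses non-periodicity.

\begin{lema}
  \label{l:least}
  A subshift \ci X without periodic points contains a point $z$ with the
  following property: for each $w\in A^+$, there is at most one integer
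  $k$ such that $0\le k<|w|$ and $z_{[-k,|w|-k)}=w$.
\end{lema}

\begin{proof}
  Order the alphabet. By compactness, there is $z\in\ci X$ whose right
  half $z_{[0,\infty)}$ is lexicographically least. Suppose that two
  integers $k<k'$ serve for the same word~$w$, and put $p=k'-k$. Reading
  the factor $w_{[k,k')}$ in both occurrences of~$w$, we get
  $z_{[-p,0)}=z_{[0,p)}$. Call this word~$u$ and let
  $v=z_{[p,\infty)}$.

  The right halves of $T^{-p}z$, $z$, and $T^pz$ are $uuv$, $uv$,
  and~$v$. Hence $uv\le uuv$ and $uv\le v$. Cancelling $u$ in the first
  inequality gives $v\le uv$, so that $v=uv=uuu\cdots$. Then $T^{np}z$
  converges to a periodic point of~\ci X, a contradiction.
\end{proof}

Let $\varphi$ be a primitive substitution and $\ci X=\ci X_\varphi$. A
\emph{representation} of $y\in\ci X$ is a pair $(y',j)\in\ci X\times\ZZ$
such that $y=T^j\varphi(y')$. It divides $y$ into the consecutive blocks
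$\varphi(y'(m))$, $m\in\ZZ$, and the positions at which these blocks
start are its \emph{cuts}. The representation is \emph{centered} if
$0\le j<|\varphi(y'(0))|$, in which case $-j$ is one of the cuts. By
shifting~$y'$, any representation can be centered without changing its
cuts.

A pair $(l,r)$ of nonempty words \emph{occurs at}~$t$ in~$y$ if
$y_{[t-|l|,t+|r|)}=lr$. We say that $(l,r)$ is \emph{synchronizing}
for~$\varphi$ if $lr\in L$ and, whenever $(l,r)$ occurs at~$t$ in a
point $y\in\ci X$, the position $t$ is a cut of every representation
of~$y$. For example, $(a,a)$ is synchronizing for the Prouhet-Thue-Morse
substitution $a\mapsto ab$, $b\mapsto ba$.

\begin{prop}
  \label{p:sync}
  Every non-periodic primitive substitution $\varphi$ has a
  synchronizing pair.
\end{prop}

\begin{proof}
  Let $C$ be the set of points of~\ci X having a representation of which
  $0$ is not a cut. It is closed, being the union of the finitely many
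  compact sets
  $$T^j\varphi\bigl(\{y\in\ci X:y(0)=c\}\bigr)
  \qquad(c\in A,\ 0<j<|\varphi(c)|).$$
  If some $y\in\ci X$ lies outside~$C$ then, for large~$m$, no point
  of~$C$ agrees with $y$ on $[-m,m)$. Since shifting a point shifts the
  cuts of its representations, the pair $(y_{[-m,0)},y_{[0,m)})$ is then
  synchronizing. It remains to rule out the case $C=\ci X$.

  Assume that $C=\ci X$. For all $y\in\ci X$ and $t\in\ZZ$, we have
  $T^ty\in C$, so $y$ has a representation of which $t$ is not a cut.
  Take a centered representation $(y',j)$ of~$y$, and then a centered
  representation $(y'',j')$ of which $-j$ is not a cut. Necessarily,
  $j'\ne j$. Thus,
  \begin{equation}
    \label{eq:two}
    \text{each $y\in\ci X$ has centered representations with two
      values of~$j$.}
  \end{equation}

  Let $z$ be given by Lemma~\ref{l:least}. For $n\ge0$, put
  $$D_n=\bigl\{(y(0),k):
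  y\in\ci X,\ 0\le k<|\varphi^n(y(0))|,\ z=T^k\varphi^n(y)\bigr\}.$$
  If $(c,k)\in D_n$, then $\varphi^n(c)$ occurs in~$z$ starting at
  position~$-k$. By the choice of~$z$, the letter $c$ determines~$k$,
  whence $|D_n|\le|A|$.

  Now let $(c,k)\in D_n$ arise from $y\in\ci X$, and let $(y',j)$ be a
  centered representation of~$y$. For $d=y'(0)$, we have
  $\varphi(d)=ucv$ with $|u|=j$. Setting $m=|\varphi^n(u)|+k$, we obtain
  $$z=T^k\varphi^n\bigl(T^j\varphi(y')\bigr)=T^m\varphi^{n+1}(y'),$$
  and so $(d,m)\in D_{n+1}$. The pair $(d,m)$ determines $(c,k,j)$.
  Indeed, position $m$ of the word $\varphi^n(\varphi(d))$ falls in the
  image of exactly one letter of~$\varphi(d)$; that letter is~$c$, its
  position in~$\varphi(d)$ is~$j$, and $k$ is the offset within its
  image. By~\eqref{eq:two}, it follows that $|D_{n+1}|\ge2|D_n|$. As
  $(z(0),0)\in D_0$, we get $2^n\le|D_n|\le|A|$ for all~$n$, which is
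  absurd.
\end{proof}

\section{The maximal subgroup associated with a connection}
\label{sec:group}

In this section, $\varphi$ is a primitive substitution, $ba$ is a
connection, $\tilde\varphi$ is a connective power, and
$X=X_\varphi(a,b)$. Let $H=H_{ba}$ be the intersection of the \ci
R-class of~$\varphi^\omega(a)$ with the \ci L-class
of~$\varphi^\omega(b)$.

\begin{lema}
  \label{l:group}
  The set $H$ is a maximal subgroup of~$J(\varphi)$. It contains
  $\varphi^\omega(w)$ for every word $w\in L$ that begins with~$a$ and
  ends with~$b$. In particular, $\varphi^\omega(X)\subseteq H$.
\end{lema}

\begin{proof}
  For $w\in L$, the words $\varphi^{n!}(w)$ lie in~$L$ and their lengths
  tend to infinity, so $\varphi^\omega(w)\in J(\varphi)$. In particular,
  $s=\varphi^\omega(b)$, $t=\varphi^\omega(a)$, and
  $st=\varphi^\omega(ba)$ are \ci J-equivalent. By~(F\ref{f:green}), we
  have $s\mathrel{\ci R}st\mathrel{\ci L}t$ and $H$ is a maximal
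  subgroup. If $w$ begins with~$a$ and ends with~$b$, then
  $\varphi^\omega(w)$ has prefix~$t$ and suffix~$s$, so it belongs
  to~$H$, again by~(F\ref{f:green}).
\end{proof}

Each word $\tilde\varphi^n(a)$ is a prefix of the next, and each
$\tilde\varphi^n(b)$ is a suffix of the next. Let $\xi\in A^\ZZ$ be the
point whose right half begins with all the~$\tilde\varphi^n(a)$ and whose
left half ends with all the~$\tilde\varphi^n(b)$. Then
$\tilde\varphi(\xi)=\xi$, and $\xi\in\ci X$ because
$\tilde\varphi^n(ba)\in L$. The next lemma turns factorizations of~$\xi$
into information about~$H$.

\begin{lema}
  \label{l:three}
  Let $(l,r)$ be a pair of nonempty words with $lr\in L$, and let $E$
  consist of\/~$0$ and of the positions at which $(l,r)$ occurs
  in~$\xi$. If a subsemigroup $M$ of~$A^+$ contains $\xi_{[s,t)}$ for all
  $s<t$ in~$E$, then $H\subseteq\overline M$.
\end{lema}

\begin{proof}
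  By uniform recurrence, $(l,r)$ occurs in~$\xi$ at some $m\ge|l|$ and
  at some $-m'\le-|r|$. The word $u=\xi_{[0,m+|r|)}$ ends with~$lr$, and
  the word $v=\xi_{[-m'-|l|,0)}$ begins with~$lr$.

  Let $g\in H$. Since $u$ is a prefix of~$\tilde\varphi^n(a)$ for
  large~$n$, it is a prefix of~$\varphi^\omega(a)$, and hence of~$g$.
  Dually, $v$ is a suffix of~$g$. Thus $g$ lies in the sets
  $\overline{uA^*}$ and $\overline{A^*v}$, which are open
  by~(F\ref{f:regular}). As $g\in\overline L\setminus A^+$, it is a limit
  of words from $L\cap uA^+v$.

  Such a word $w$ occurs in~$\xi$, say $w=\xi_{[s,t)}$. Its prefix $u$
  and its suffix $v$ show that $s+m$ and $t-m'$ belong to~$E$. Therefore,
  $$w=\xi_{[0,m)}\;\xi_{[s+m,t-m')}\;\xi_{[-m',0)}$$
  is a product of three elements of~$M$. Hence $g\in\overline M$.
\end{proof}

Two applications of this lemma give all that we need to know about~$H$.
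The second assertion below is contained in \cite[Theorem~5.6]{AC:2013}.

\begin{teor}
  \label{t:fixed}
  The group $H$ is contained in~$\overline{X^+}$. If $\varphi$ is
  non-periodic, then $\varphi^\omega(g)=g$ for every $g\in H$.
\end{teor}

\begin{proof}
  The pair $(b,a)$ occurs at~$0$ in~$\xi$. By~\eqref{eq:return},
  Lemma~\ref{l:three} applies to this pair with $M=X^+$, which proves
  the first assertion.

  Suppose that $\varphi$ is non-periodic and let $k\ge1$. By
  Proposition~\ref{p:sync}, the substitution $\tilde\varphi^k$ has a
  synchronizing pair~$(l,r)$. For this substitution, $(\xi,0)$ is a
  representation of~$\xi$, and its cuts include $0$ and all the
  positions at which $(l,r)$ occurs. So Lemma~\ref{l:three} applies with
  $M=\tilde\varphi^k(A^+)$, and yields
  $H\subseteq\tilde\varphi^k(\Om AS)$.

  Given $g\in H$, we may thus write $g=\tilde\varphi^{n!}(u_n)$ for
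  every~$n$. If $u$ is an accumulation point of~$(u_n)$, then
  $g=\varphi^\omega(u)$ by~(F\ref{f:omega}). Since $\varphi^\omega$ is
  idempotent, it fixes~$g$.
\end{proof}

\section{Presentations of the Sch\"utzenberger group}
\label{sec:presentation}

\subsection{The general case}

The following observation is due to Margolis, Sapir, and
Weil~\cite{MSW:1998}. It holds for every finite code~$X$.

\begin{lema}
  \label{l:injective}
  The homomorphism $i:\Om XS\to\Om AS$ is injective.
\end{lema}

\begin{proof}
  Let $u,v\in\Om XS$ be distinct. By~(F\ref{f:regular}), there are
  disjoint regular languages $P$ and $Q$ over the alphabet~$X$ with
  $u\in\overline P$ and $v\in\overline Q$. The languages $i(P)$ and
  $i(Q)$ are regular, and they are disjoint because $X$ is a code. Their
  closures are therefore disjoint, and they contain $i(u)$ and~$i(v)$,
  respectively.
\end{proof}

We can now prove the theorem of Almeida and Costa
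\cite[Theorem~6.2]{AC:2013}.

\begin{teor}
  \label{t:main}
  For every non-periodic primitive substitution~$\varphi$, every
  connection~$ba$, and every connective power~$\tilde\varphi$, there is
  an isomorphism of profinite groups
  $$G(\varphi)\simeq
  \langle X\mid\tilde\varphi_{X,\pv G}^\omega(x)=x\ (x\in X)
  \rangle_{\pv G},$$
  where $X=X_\varphi(a,b)$.
\end{teor}

\begin{proof}
  Write $\sigma=\tilde\varphi_X$ and $\Phi=\tilde\varphi_{X,\pv G}$, and
  let $\nu$ be the natural homomorphism from \Om XG onto the presented
  group. By Lemma~\ref{l:group}, $H$ is a copy of~$G(\varphi)$ and there
  is a continuous homomorphism $\pi:\Om XG\to H$ such that
  $\pi(x)=\varphi^\omega(x)$ for $x\in X$. It suffices to show that $\pi$
  is onto and has the same kernel as~$\nu$.

  The maps $\pi\circ q$ and $\varphi^\omega\circ i$ agree on~$X$, so
  they are equal. Iterating~\eqref{eq:commute} and passing to the limit,
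  we get
  \begin{equation}
    \label{eq:key}
    \pi\circ q=\varphi^\omega\circ i=i\circ\sigma^\omega,
    \qquad
    q\circ\sigma^\omega=\Phi^\omega\circ q.
  \end{equation}
  The image of~$\pi$ is thus $\varphi^\omega(\overline{X^+})$, which
  contains $H$ by Theorem~\ref{t:fixed}. Hence $\pi$ is onto.

  For $x\in X$, the equalities~\eqref{eq:key} give
  $$\pi(\Phi^\omega(x))=\pi(q(\sigma^\omega(x)))
  =i(\sigma^\omega(\sigma^\omega(x)))=i(\sigma^\omega(x))=\pi(x).$$
  So the defining relations hold in~$H$, that is,
  $\ker\nu\subseteq\ker\pi$.

  Conversely, let $u,v\in\Om XS$ be such that $\pi(q(u))=\pi(q(v))$.
  By~\eqref{eq:key} and Lemma~\ref{l:injective}, we have
  $\sigma^\omega(u)=\sigma^\omega(v)$, whence
  $\Phi^\omega(q(u))=\Phi^\omega(q(v))$. But $\nu\circ\Phi^\omega=\nu$,
  as these two maps agree on~$X$. Therefore $\nu(q(u))=\nu(q(v))$. Since
  $q$ is onto, this shows that $\ker\pi\subseteq\ker\nu$.
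\end{proof}

\subsection{Proper substitutions}

A substitution is \emph{proper} if the images of the letters all begin
with the same letter and all end with the same letter. For such
substitutions, the same argument gives the presentation over the
original alphabet found in \cite[Theorem~6.4]{AC:2013}. We denote by
$\varphi_{\pv G}$ the continuous endomorphism of~\Om AG induced
by~$\varphi$.

\begin{cor}
  \label{c:proper}
  If $\varphi$ is a proper non-periodic primitive substitution over~$A$,
  then
  $$G(\varphi)\simeq
  \langle A\mid\varphi_{\pv G}^\omega(c)=c\ (c\in A)\rangle_{\pv G}.$$
\end{cor}

\begin{proof}
  Let $a$ and $b$ be the common first and last letters of the words
  $\varphi(c)$, $c\in A$. Then $ba$ occurs in the image of any two-letter
  word of~$L$, so it is a connection, with connective power~$\varphi$.
  By Lemma~\ref{l:group}, $H$ contains $\varphi^\omega(\varphi^{n}(c))$
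  for all $c\in A$ and $n\ge1$. Since $H$ is closed, it contains
  $\varphi^\omega(\varphi^\omega(c))=\varphi^\omega(c)$. The proof of
  Theorem~\ref{t:main} now applies with $A$ in place of~$X$, with
  $\sigma=\varphi$ and $\Phi=\varphi_{\pv G}$, and with $i$ the identity.
\end{proof}

\end{document}
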